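\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{The Bernoulli property of hyperbolic measures for flows:\\ a sharp entropy criterion}
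\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic hyperbolic measure of a $C^{1+\beta}$ flow, possibly with singularities. Suppose that the entropy is upper semicontinuous at $\mu$ with modulus $\omega$, with respect to the Wasserstein distance and finitely many simple Lyapunov exponents. We prove that $\mu$ is Bernoulli up to a period if $\int_0\frac{\omega(s)\,ds}{s\log\log|\log s|}<\infty$, and that this test is sharp. Special cases are SRB measures and the equilibrium states of H\"older, geometric and singular value potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

The natural invariant measures of hyperbolic systems tend to be Bernoulli once a periodic factor is removed. For uniformly hyperbolic systems this goes back to Ornstein--Weiss \cite{OrW73}, Bowen \cite{Bow74} and Ratner \cite{Rat74}. In the non-uniform setting it was proved for volume by Pesin \cite{Pes77} and for Sinai--Ruelle--Bowen (SRB) measures by Ledrappier \cite{Led84}. Equilibrium states were treated by Sarig \cite{Sar11} for surface diffeomorphisms, and by Ledrappier--Lima--Sarig \cite{LLS16} for three-dimensional flows without fixed points.

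Flows with fixed points were reached only recently. Luo and Yang \cite{LuY26} proved that their weakly mixing hyperbolic SRB measures are Bernoulli. Li--Liu \cite{LiL26} and Buzzi--Crovisier--Lima--Luo--Yang \cite{BCLLY} constructed symbolic dynamics for such flows, and deduced that ergodic hyperbolic equilibrium states of H\"older potentials are Bernoulli up to a period. For potentials built from the Lyapunov exponents of a linear cocycle, the Bernoulli property has been studied over subshifts of finite type, for locally constant or fiber-bunched cocycles \cite{Mor21,CaP21,MoV25}. See also Austin \cite{Aus26} for a link between the Bernoulli property and differentiability of the pressure.

In this paper we dispense with the potential. At an equilibrium state the entropy cannot increase quickly when the measure is perturbed. We show that this property alone implies the Bernoulli property, and we determine how quick an increase can be allowed.

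Let $\{T^t\}$ be the flow of a $C^{1+\beta}$ vector field on a closed Riemannian manifold $M$. An ergodic measure is \emph{hyperbolic} if it gives no mass to the fixed points and has exactly one zero Lyapunov exponent. It is \emph{Bernoulli} if the time-one map is Bernoulli. It is \emph{Bernoulli up to a period} if it is Bernoulli, or if the flow is isomorphic to the product of a (possibly trivial) Bernoulli flow and a rotation flow on a circle. We write $h(\nu)$ for the entropy of the time-one map, and $W_1$ for the Wasserstein distance, which is dual to the $1$-Lipschitz functions.

A \emph{H\"older cocycle} is a linear flow $A^t_x:E_x\to E_{T^tx}$ on a vector bundle of some rank $d$ over $M$ which is H\"older in $(t,x)$ for $|t|\le1$. Examples are $DT^t$ and its exterior powers. Its exponents for an ergodic measure $\nu$ are $\lambda_1(A,\nu)\ge\dots\ge\lambda_d(A,\nu)$. We call $A$ \emph{$\mu$-proximal} if $d=1$ or $\lambda_1(A,\mu)>\lambda_2(A,\mu)$.

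\begin{Definition}
A \emph{gauge} is a function $\omega$, defined for small $s>0$, such that $\omega(s)|\log s|$ is nondecreasing and $\omega(s)\ge|\log s|^{-2}$. We put $\omega(0)=0$.
\end{Definition}

The lower bound is a normalization. In particular every gauge dominates every H\"older modulus near $0$.

\begin{Definition}\label{Def:max}
An ergodic measure $\mu$ is \emph{$\omega$-maximal} if there are $C>0$ and a finite, possibly empty, family $\mathcal A$ of $\mu$-proximal H\"older cocycles such that
$$h(\nu)\le h(\mu)+C\,\omega\big(D(\nu,\mu)\big),\qquad D(\nu,\mu):=W_1(\nu,\mu)+\sum_{A\in\mathcal A}|\lambda_1(A,\nu)-\lambda_1(A,\mu)|,$$
for every ergodic $\nu$ with $D(\nu,\mu)$ small enough.
\end{Definition}

\begin{theoremalph}\label{Thm:A}
Let $\omega$ be a gauge such that
\begin{equation}\label{e.test}
\int_0\frac{\omega(s)}{s\,\log\log|\log s|}\,ds<\infty .
\end{equation}
Then every $\omega$-maximal ergodic hyperbolic measure of a $C^{1+\beta}$ flow is Bernoulli up to a period. In particular it is Bernoulli if it is weakly mixing.
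\end{theoremalph}

\begin{theoremalph}\label{Thm:B}
Let $\omega$ be a gauge for which \eqref{e.test} fails. Then some $C^\infty$ Axiom A flow on a closed three-manifold has an $\omega$-maximal hyperbolic measure of positive entropy which is weakly mixing and not Bernoulli.
\end{theoremalph}

So the threshold lies strictly beyond the Dini condition $\int_0\omega(s)\,ds/s<\infty$. With $k=|\log s|$, the non-Dini gauge $1/(k\log k\log\log k)$ forces the Bernoulli property up to a period, while $1/(k\log k)$ does not.

\begin{corollaryalph}\label{Cor:C}
Let $\varphi:M\to\RR$ have as modulus of continuity a gauge satisfying \eqref{e.test}. Let $A$ be any H\"older cocycle, and let $t,t_1,\dots,t_d\in\RR$. Suppose that an ergodic hyperbolic measure $\mu$ maximizes
$$\nu\longmapsto h(\nu)+\int\varphi\,d\nu+t\sum_i\lambda_i^+(DT,\nu)+\sum_{i=1}^dt_i\lambda_i(A,\nu)$$
among the ergodic measures near $\mu$, and that $t_i\ge t_{i+1}$ whenever $\lambda_i(A,\mu)=\lambda_{i+1}(A,\mu)$. Then $\mu$ is Bernoulli up to a period.
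\end{corollaryalph}

Take $t=-1$ and all other terms zero. By Ruelle's inequality and the entropy formula \cite{LeS82}, this gives the theorem of Luo and Yang. The case of a H\"older $\varphi$ alone is the Bernoulli statement of \cite{LiL26,BCLLY}. Nonincreasing weights give the norm and singular value potentials, with no bunching or irreducibility assumption. If the spectrum of $A$ at $\mu$ is simple, the weights are arbitrary. Theorem~\ref{Thm:B} shows the sharpness of Theorem~\ref{Thm:A}; we do not claim that the hypotheses of the corollary are optimal.

The proof passes through a stationary process. Let $w=(w_i)_{i\in\ZZ}$ be a stationary ergodic process on a countable alphabet $\cW$, with law $P$ and $H(w_0)<\infty$. For an interval $V$ write $w_V=(w_i)_{i\in V\cap\ZZ}$, and put
$$e_k=H(w_0\mid w_{[-k,0)})-h(P).$$
Call $R:\cW^\ZZ\to\RR$ a \emph{regular roof} if it is integrable, $\inf R>0$, and for some $C$ and $\theta<1$
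\begin{equation}\label{e.roof}
|R(w)-R(w')|\le C\theta^k\quad\text{whenever } k\ge0\text{ and } w_{[-k,0]}=w'_{[-k,0]}.
\end{equation}
We deduce Theorem~\ref{Thm:A} from two statements.

\begin{Theorem}\label{Thm:markov}
Let $\omega$ be any gauge and $\mu$ an $\omega$-maximal ergodic hyperbolic measure. Then $(M,\mu,T^t)$ is a factor of a special flow with a regular roof over a process as above which satisfies $e_k\le C\omega(e^{-ck})$ for some $C,c>0$ and all large $k$.
\end{Theorem}

\begin{Theorem}\label{Thm:process}
Suppose that $e_k\le b(k)/k$ for $k\ge1$, where $b$ is nonincreasing and $\sum_{j\ge2}b(2^j)/\log j<\infty$. Let $\phi^s$ be the special flow with a regular roof. Then for some $p>0$ almost every ergodic component of $\phi^p$ is Bernoulli.
\end{Theorem}

Theorem~\ref{Thm:markov} uses the coding of \cite{BCLLY,LiL26}. The work is to construct Markov approximations that move the Lyapunov exponents exponentially little.

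In Theorem~\ref{Thm:process}, the sum $\sum e_k$ is the mutual information between past and future. When it is finite the measure has a product structure, and for mixing processes the weak Bernoulli property is then classical \cite{Bra80}. Here the sum may diverge, and we use the following idea in place of a product structure. The scale at which a growing window learns something about the remote past can be read on either side of the window's starting point. It is therefore information shared by the past and the future. Among $J$ scales this costs about $\log J$, which is the denominator in the theorem. The last step is the very weak Bernoulli argument of Ornstein and Weiss. The example in Theorem~\ref{Thm:B} is a randomized version of Feldman's patterns \cite{Fel76}.

\section{Proof of Theorem~\ref{Thm:markov}: Markov approximations}

\subsection{The coding}

\begin{Theorem}[{\cite[Main Theorem]{BCLLY}, \cite[Theorem A]{LiL26}}]
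Let $\mu$ be an ergodic hyperbolic measure. There are a two-sided topological Markov shift $(\Sigma,\sigma)$ on a countable alphabet, a H\"older roof $r$ bounded away from $0$ and $\infty$, and a H\"older semiconjugacy $\pi$ from the special flow $\Sigma_r$ to $(M,T^t)$, such that $\pi$ is finite-to-one on $\Sigma_r^\#$ and $\mu(\pi\Sigma_r^\#)=1$. Here $\Sigma_r^\#$ consists of the points whose sequence repeats some symbol infinitely often in the future and some symbol infinitely often in the past.
\end{Theorem}

Every invariant probability is carried by $\Sigma_r^\#$. Hence $\pi$ preserves entropy, and $\mu$ has an ergodic lift. Put $\pi_0(x)=\pi(x,0)$. Each ergodic measure $m'$ on $\Sigma$ gives an ergodic measure $\nu(m')$ of the flow, with
\begin{equation}\label{e.lift}
\int f\,d\nu(m')=\frac1{m'(r)}\int\!\!\int_0^{r(x)}f(T^t\pi_0x)\,dt\,dm',\qquad h(\nu(m'))=\frac{h(m')}{m'(r)},
\end{equation}
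and $\mu=\nu(m)$ for some ergodic $m$. We may assume that $r(x)$ depends only on $x_{\le0}$. Indeed, Sinai's lemma achieves this by adding a bounded H\"older coboundary, a backward Birkhoff average restores positivity, and we slide $\pi_0$ along the flow accordingly.

Fix finitely many local orthonormal frames covering $M$, and assign one of them to each cylinder of a large fixed length. Each $A\in\mathcal A$ then gives a matrix cocycle $A(x)=A^{r(x)}_{\pi_0x}$ over $\Sigma$, with $A^{\pm1}$ bounded and $\lambda_1(A,\nu(m'))=\lambda_1(A,m')/m'(r)$. If $d=1$ we replace it by ${\rm diag}(A,A/2)$. There is $\alpha>0$ such that $r$, $\pi_0$ and all the $A$ vary by $O(e^{-\alpha n})$ between sequences that agree on $[-n,n]$.

\subsection{Attracting lines}

For an invertible matrix $B$ and a line $v$, let $\rho(B,v)$ be the norm of the induced map $\RR^d/v\to\RR^d/Bv$ divided by $\|B|_v\|$. It is submultiplicative along orbits of lines. Let $d(v,v')$ be the sine of the angle between two lines. For unit vectors, $|Bv\wedge Bv'|\le\rho(B,v)|Bv|^2d(v,v')$. Multiplying by the symmetric inequality gives
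\begin{equation}\label{e.contract}
d(Bv,Bv')\le\sqrt{\rho(B,v)\rho(B,v')}\;d(v,v').
\end{equation}
The function $\rho$ is positive and locally Lipschitz. So if $x$ and $y$ agree on $[-n,n]$, then
\begin{equation}\label{e.step}
d(A(x)v,A(y)v')\le\sqrt{\rho(A(x),v)\rho(A(y),v')}\;d(v,v')+Ce^{-\alpha n}.
\end{equation}

Call a line $v$ \emph{attracting at $x$} if $\limsup\frac1n\log\rho(B_n,B_n^{-1}v)<0$, where $B_n=A^n(\sigma^{-n}x)$. By \eqref{e.contract} there is at most one such line, $u_A(x)$. It is Borel and equivariant on its domain. By proximality and Oseledets' theorem it exists $m$-almost everywhere, with exponent $\lambda_2-\lambda_1$. Conversely, if $u_A$ exists almost everywhere for an ergodic measure $m'$, then the quotient cocycle has a smaller top exponent than the line, so
\begin{equation}\label{e.exponent}
\lambda_1(A,m')=\int\log\|A(x)|_{u_A(x)}\|\,dm'.
\end{equation}

Choose $0<\chi\le\alpha$ with $4\chi<\lambda_1(A,m)-\lambda_2(A,m)$ for all $A$. Choose $\Lambda>0$ with $\rho(A(x),v)\le e^\Lambda$ for all $A,x,v$, and put $\eta=\chi/(4\Lambda+4\chi)$. For large $n_0$, the set where $\max_A\rho(A^{n_0}(x),u_A(x))\ge e^{-3\chi n_0}$ has measure less than $\eta/2$ for $m$, hence for some ergodic component of $m$ under $\sigma^{n_0}$. We pass to the shift $\sigma^{n_0}$ on $n_0$-words, to this component, and to the corresponding roof and cocycles. This multiplies $\alpha,\chi,\Lambda$ by $n_0$ and preserves $\eta$ and everything said above. So we may assume that
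$$m\{\Phi\ge e^{-3\chi}\}<\eta/2,\qquad\text{where }\Phi(x)=\max_A\rho(A(x),u_A(x)).$$
(If $\mathcal A$ is empty, take $\Phi=0$.) A distribution function is differentiable almost everywhere, so there is $c_0\in(e^{-3\chi},e^{-2\chi})$ with
\begin{equation}\label{e.threshold}
m\{|\Phi-c_0|\le s\}\le Cs\quad\text{for all }s>0.
\end{equation}
Define the \emph{label} $\iota(x)$ to be $1$ if $\Phi(x)>c_0$ and $0$ otherwise.

\subsection{The induced process}

In a sequence $(x_j,\iota_j)_{j\in\ZZ}$ of labelled symbols, call $t$ a \emph{Pliss time} if
$$\sum_{t\le j<t+n}\iota_j\le\eta n\quad\text{and}\quad\sum_{t-n\le j<t}\iota_j\le\eta n\qquad\text{for all }n\ge1.$$
Label an $m$-typical point by $\iota_j=\iota(\sigma^jx)$. By the maximal ergodic inequality, $0$ is a Pliss time with positive probability. Fix a symbol $a$ such that, with positive probability, also $x_0=a$. A \emph{cut} is a Pliss time $t$ with $x_t=a$.

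Let $w_i$ be the successive labelled words between cuts, under $m$ conditioned on a cut at $0$. This is a stationary ergodic process $P$. Its alphabet $\cW$ is the set of words of positive probability, and $\bar\ell=\EE|w_0|$ is finite.

Every concatenation of words of $\cW$ is a labelled point of $\Sigma$, and \emph{its cuts are exactly the junctions}. The junctions are cuts because every prefix and every suffix of a word has label density at most $\eta$. An interior cut of a word would, for the same reason, be a cut in every sequence in which that word occurs between cuts, which is absurd.

Concatenating words of length $n$ freely, and using \eqref{e.lift} and the finiteness of topological entropy, we see that there are at most $e^{Cn}$ such words. Since $\bar\ell<\infty$, it follows that $H(w_0)<\infty$. The roof $R(w)=\sum_{0\le j<|w_0|}r(\sigma^jx)$, where $x$ is the concatenation of $w$, is regular. The special flow over $P$ is the lift of $\mu$.

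\begin{Lemma}\label{Lem:shadow}
Put $\theta=e^{-\chi/4}$ and let $k$ be large. Let $w\in\cW^\ZZ$ have all its blocks of length $2k+1$ of positive probability, and let $x$ be its concatenation. Let $y$ be an $m$-typical point with a cut at $0$ and with the same words $w_{[-k,k]}$. Then each $u_A$ exists along the orbit of $x$, and
$$d\big(u_A(\sigma^jx),u_A(\sigma^jy)\big)\le C\theta^k\qquad\text{for }0\le j<|w_0|.$$
\end{Lemma}

\begin{proof}
Fix $A$. Let $\iota_j$ be the labels of the concatenation, and $\ell_j$ the distance from $j$ to the nearest cut. Put $\gamma_j=-\chi$ if $\iota_j=0$ and $\gamma_j=\Lambda$ otherwise. The Pliss property at the cut nearest to $i$ gives $\sum_{i\le l<j}\iota_l\le\eta(j-i+\ell_i)$. Hence
\begin{equation}\label{e.pliss}
\sum_{i\le l<j}\gamma_l\le-\tfrac34\chi(j-i)+\tfrac14\chi\ell_i\qquad(i\le j),
\end{equation}
and the last term can be dropped if $j$ is a cut.

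For each $i$ choose a typical point $y^i$ whose labelled sequence coincides with that of $x$ over the words $w_{[i-k,i+k]}$, with $y^0=y$. For $j$ in the $i$-th word put $\tilde u_j=u_A(\sigma^jy^i)$.

First we bound the jump at the cut $t$ between the words $i$ and $i+1$. The labelled sequences of $y^i$ and $y^{i+1}$ agree on $[t-k,t+k)$. By \eqref{e.step}, the distance $d_j$ between their attracting lines at time $j$ satisfies $d_{j+1}\le e^{\gamma_j}d_j+Ce^{-\chi k/2}$ for $t-k/2\le j<t$. By \eqref{e.pliss}, $d_t\le C\theta^k$.

Now take $t_0<0$, and put $v_{t_0}=\tilde u_{t_0}$, $v_{j+1}=A(\sigma^jx)v_j$ and $d_j=d(v_j,\tilde u_j)$. Since $c_0<e^{-2\chi}$, there is $d_*>0$ such that, for large $k$, the bound $d_j\le d_*$ implies $\rho(A(\sigma^jx),v_j)\le e^{\gamma_j}$. For $j$ in the $i$-th word, $\sigma^jx$ and $\sigma^jy^i$ agree up to distance $k+\ell_j-1$. So as long as $d_j\le d_*$, the inequality \eqref{e.step} and the bound on the jumps give
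$$d_{j+1}\le e^{\gamma_j}d_j+C\theta^ke^{-\chi\ell_{j+1}}.$$
By induction and \eqref{e.pliss}, $d_j\le C\theta^k\sum_{i\le j}e^{-3\chi(j-i)/4}\le C'\theta^k<d_*$ for all $j\ge t_0$.

Let $t_0\to-\infty$ along a subsequence. We obtain an equivariant sequence $(v_j)_{j\in\ZZ}$ with $d(v_j,\tilde u_j)\le C'\theta^k$ and $\rho(A(\sigma^jx),v_j)\le e^{\gamma_j}$. By \eqref{e.pliss} these lines are attracting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:markov}]
Let $P_k$ be the stationary $2k$-step Markov chain with the same $(2k+1)$-marginals as $P$. It is irreducible, hence ergodic, and $h(P_k)=h(P)+e_{2k}$. It defines an ergodic measure $\hat m_k$ on labelled sequences, with projection $m_k$ to $\Sigma$. The cuts are determined by the labelled sequence, so Abramov's formula gives
$$h(\hat m_k)=h(P_k)/\bar\ell=h(m)+e_{2k}/\bar\ell.$$

Couple $P_k$ and $P$ so that the words $w_{[-k,k]}$ agree. Bias by $|w_0|$, and place the origin uniformly in $w_0$. This couples $(x_j,\iota_j)\sim\hat m_k$ with $y\sim m$ in such a way that $x$ and $y$ agree on $[-k,k]$, $\iota_0=\iota(y)$, and $d(u_A(x),u_A(y))\le C\theta^k$ by Lemma~\ref{Lem:shadow}. By \eqref{e.lift} and \eqref{e.exponent},
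$$|m_k(r)-m(r)|\le C\theta^k,\qquad D(\nu(m_k),\mu)\le C\theta^k.$$
Moreover $|\Phi(x)-\Phi(y)|\le C\theta^k$. By \eqref{e.threshold}, $\iota_0=\iota(x)$ except with probability $C\theta^k$. Thus $h(\hat m_k)\le h(m_k)+H(\iota_0\mid x)\le h(m_k)+Ck\theta^k$.

Since $\mu$ is $\omega$-maximal, \eqref{e.lift} gives $h(m_k)\le h(m)+C\omega(C\theta^k)+C\theta^k$. Altogether $e_{2k}\le C\omega(\theta^{k/2})$ for large $k$. As $e_k$ is nonincreasing, the theorem follows.
\end{proof}

\section{Loss of memory}\label{Sec:memory}

In this section and the next we assume the hypotheses of Theorem~\ref{Thm:process}. Put $b_j=b(2^j)$. By monotonicity, $b_j=O(\log j/j)$. Write $I$ for mutual information. The chain rule gives
\begin{equation}\label{e.chain}
I\big(w_{\le a+n};w_{(a+n,a+n']}\,\big|\,w_{(a,a+n]}\big)=\sum_{n\le k<n'}e_k,\qquad\text{and}\qquad\sum_{2^j\le k<2^{j+1}}e_k\le b_j .
\end{equation}

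We must keep track of the elapsed flow time $S_t=\sum_{1\le i\le t}R(\sigma^iw)$, which depends only on $w_{\le t}$. We blur it slightly. Fix $\delta\in(0,1]$; all constants may depend on $\delta$. Let $U$ be independent of $w$, with $\EE|U|=\delta$, and equal to a multiple of the sum of two independent variables with densities proportional to $e^{-|x|}$ and $(\sin x/x)^4$. The density of $U$ has a Lipschitz logarithm and a compactly supported Fourier transform. Both properties persist, with the same bounds, when an independent variable is added to $U$.

Put $Z_t=(w_{\le0},S_t+U)$. For a finite interval $V$, let $\pp_t(V)$ be the conditional law of $Z_t$ given $w_V$. We regard it as a random element of $L^1(P|_{w_{\le0}}\otimes{\rm Leb})$. Let $\tau_s$ be translation in the second variable. By Bernstein's inequality, every linear combination $f$ of translates of these laws satisfies
\begin{equation}\label{e.bernstein}
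\|\tau_sf-f\|\le C|s|\,\|f\|.
\end{equation}
We write $\Av$ for the average over an integer index in $[N,2N)$.

\begin{Proposition}\label{Pro:memory}
For every $\eps>0$ there are arbitrarily large $n$ such that, for every $L\ge1$ and all large $N$,
$$\Av_t\EE\big\|\pp_t\big((t-\sqrt N,t+LN]\big)-\pp_t\big((t-n,t]\big)\big\|<\eps .$$
\end{Proposition}

\subsection{Martingales whose increments can be guessed}

\begin{Lemma}\label{Lem:guess}
Let $(M_k,\cF_k)_{0\le k\le K}$ be a martingale in the unit ball of a Banach space, with increments $\Delta_k$ and with $\cF_K$ generated by a countable partition. Let $F=(F_1,\dots,F_K)$ be a countably valued random sequence of vectors, and let $0<\eps<1/2$. Suppose that $P(\|\Delta_k\|>\eps/4)\le\eps$ for each $k$, and that the event
$$G=\Big\{\|\Delta_k-F_k\|\le\tfrac12\|F_k\|+\tfrac{\eps}{4K}\ \text{ for all }k\Big\}$$
has probability $1-\gamma$. Then, with an absolute constant $C$,
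$$\EE\|M_K-M_0\|\le C(\gamma+\kappa),\qquad\text{where }\kappa=\frac{I(\cF_K;F)+1}{\log(1/\eps)}.$$
\end{Lemma}

\begin{proof}
Call an event \emph{rare} if it has probability at most $\sqrt\eps$ when $F$ is made independent of $\cF_K$. By the data processing inequality for relative entropy, a rare event has true probability at most $2\kappa$.

If $\|F_k\|>\eps$, then $G$ forces $\|\Delta_k\|>\eps/4$. So $G\cap\{\max_k\|F_k\|>\eps\}$ is rare, and $G'=G\cap\{\max_k\|F_k\|\le\eps\}$ has probability at least $1-\gamma-2\kappa$. Let $k_*$ be the first $k$ with $\|\Delta_k\|>2\eps$; there is none on $G'$. Put $v_k=P(k_*=k\mid\cF_{k-1})$ and $\Theta=\sum_kv_k$. Then $\EE\Theta\le\gamma+2\kappa$.

Fix a deterministic sequence $(f_k)$ with all $\|f_k\|\le\eps$. Let $G_k$ be the event that the inequality defining $G$, with $f$ in place of $F$, holds up to step $k$. Put $p_k=1_{G_{k-1}}P(G_k^c\mid\cF_{k-1})$, so that $\EE\sum_kp_k\le1$. Apply a norming functional of $f_k$ to the identity $\EE(\Delta_k\mid\cF_{k-1})=0$. On $G_{k-1}$ we obtain
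$$0\ge(1-p_k)\Big(\tfrac12\|f_k\|-\tfrac\eps{4K}\Big)-2\eps p_k-2v_k,\qquad\text{so}\qquad\|f_k\|\le\tfrac{\eps}{2K}+5\eps p_k+4v_k .$$
Therefore $\sum\|f_k\|\le\eps+5\eps\sum p_k+4\Theta$ on $G_K$. By Markov's inequality for $\sum p_k$, the event $G'\cap\{\sum\|F_k\|>6\sqrt\eps+4\Theta\}$ is rare.

So outside an event of probability $\gamma+4\kappa$ we have $\|M_K-M_0\|\le\frac32(6\sqrt\eps+4\Theta)+\eps$. Take expectations and note that $\sqrt\eps\le C\kappa$.
\end{proof}

\subsection{Estimates at one scale}

\begin{Lemma}\label{Lem:scale}
\begin{enumerate}
\item[(i)] Let $0\le t\le t'$ and $n\ge0$. There is a function $\hat s$ of $w_{(t-n,t']}$ with $|S_{t'}-S_t-\hat s|\le C\theta^n$. For every $V\supset(t-n,t']$ it satisfies $\|\pp_{t'}(V)-\tau_{\hat s}\pp_t(V)\|\le C\theta^n$.
\item[(ii)] If $t\le a+n$ and $n\le n'$, then
$$\EE\big\|\pp_t((a,a+n'])-\pp_t((a,a+n])\big\|\le\Big(2\sum_{n\le k<n'}e_k\Big)^{1/2}.$$
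\item[(iii)] If $n_1\le n=2^j\le N/\log^2N$, then
$$\Av_a\EE\big\|\pp_{a+n_1}((a-n,a+n])-\pp_{a+n_1}((a,a+n])\big\|\le C\Big(b_j+\theta^{n_1}+\frac1{\log N}\Big)^{1/2}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (i) follows from \eqref{e.roof} and from \eqref{e.bernstein} for the density of $U$. For $V\subset V'$, Pinsker's inequality gives
$$\EE\|\pp_t(V')-\pp_t(V)\|\le\big(2I(Z_t;w_{V'}\mid w_V)\big)^{1/2}.$$
Since $Z_t$ is a function of $w_{\le t}$ and $U$, item (ii) follows from \eqref{e.chain}.

For (iii), let $\mathsf h$ denote differential entropy and put
$$G_t(V)=I(w_{\le0};w_V)-\mathsf h(S_t+U\mid w_{\le0},w_V).$$
Then $I(Z_t;w_{V'}\mid w_V)=G_t(V')-G_t(V)$.

In the situation of (i) we have $|G_t(V)-G_{t'}(V)|\le C\theta^n$. To see this, let $|Y-Y'|\le\eta$, with $(Y,Y')$ independent of $U$, and let $g$ be the density of $Y+U$. Since $\log g$ is Lipschitz,
$$\mathsf h(Y'+U)\le-\EE\log g(Y'+U)\le\mathsf h(Y+U)+C\eta.$$
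Apply this, and the symmetric inequality, to $Y=S_t+\hat s$ and $Y'=S_{t'}$, conditionally on $(w_{\le0},w_V)$.

Put $\Gamma(a)=G_{a+n}((a,a+n])$. By the previous paragraph and \eqref{e.chain},
\begin{align*}
I\big(Z_{a+n_1};w_{(a-n,a]}\mid w_{(a,a+n]}\big)&\le G_a((a-n,a+n])-\Gamma(a)+C\theta^{n_1}\\
&\le\Gamma(a-n)-\Gamma(a)+b_j+C\theta^{n_1}.
\end{align*}
For $0\le a\le2N$ we have $|\Gamma(a)|\le C\log N$. Indeed, the information term lies between $0$ and $\sum_{k<n}e_k$, and the entropy term between $\mathsf h(U)$ and $\log(2e\,\EE|S_{a+n}+U|)$. The average of $\Gamma(a-n)-\Gamma(a)$ telescopes, so it is at most $Cn\log N/N\le C/\log N$. Pinsker's and Jensen's inequalities finish the proof.
\end{proof}

\subsection{Estimates across many scales}

For $n\le n'$ put
$$\beta(n,n')=\Av_a\EE\big\|\pp_{a+n}((a,a+n'])-\pp_{a+n}((a,a+n])\big\|.$$
By Lemma~\ref{Lem:scale}(i),
\begin{equation}\label{e.triangle}
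\beta(n,n'')\le\beta(n,n')+\beta(n',n'')+C\theta^n\qquad(n\le n'\le n'').
\end{equation}

\begin{Lemma}\label{Lem:epoch}
If $J$ is large, $J<J'\le J^2$ and $2^{J'}\le N/\log^2N$, then
$$\beta(2^J,2^{J'})\le\frac{C}{\log J}\Big(1+\sum_{j<J^2}b_j\Big).$$
\end{Lemma}

\begin{proof}
Put $n_1=2^J$. For $J\le j\le J'$ consider what is learned to the right and to the left of $a$:
$$X_j=\pp_{a+n_1}((a,a+2^j]),\qquad X_j'=\pp_a((a-2^j,a]).$$
Let $\hat s$ be the approximation of $S_{a+n_1}-S_a$ by a function of $w_{(a-n_1,a+n_1]}$ given by Lemma~\ref{Lem:scale}(i). Passing through the window $(a-2^j,a+2^j]$ and using items (iii), (i) and (ii) in turn, we get
\begin{equation}\label{e.track}
\Av_a\EE\|X_j-\tau_{\hat s}X_j'\|\le CJ^{-1/4}.
\end{equation}

We have $\sum_{J\le j<J^2}b_j\le C\log J$, and each term is $O(\log J/J)$. So we can choose $J=j_0<\dots<j_K=J'$ with
$$\sum_{j_{k-1}\le j<j_k}b_j\le J^{-1/10},\qquad K\le CJ^{1/10}\log J .$$
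By item (i) with $n=0$, there is a function $s^+$ of $w_{(a,a+n_1]}$ with $|\hat s-s^+|\le C$. Round $\hat s-s^+$ to a point $s^*$ of a fixed finite grid, so fine that $\|\tau_{\hat s-s^+-s^*}f-f\|\le\frac12\|f\|$ in \eqref{e.bernstein}. For each $a$ we apply Lemma~\ref{Lem:guess} to
$$M_k=\tau_{-s^+}X_{j_k},\qquad\cF_k=\sigma\big(w_{(a,a+2^{j_k}]}\big),\qquad F_k=\tau_{s^*}(X'_{j_k}-X'_{j_{k-1}}),\qquad\eps=J^{-1/50}.$$
This is a martingale because $s^+$ is $\cF_0$-measurable. By item (ii), $\EE\|\Delta_k\|\le2J^{-1/20}$, so $P(\|\Delta_k\|>\eps/4)\le\eps$.

The event $G$ holds as soon as $\|X_{j_k}-\tau_{\hat s}X'_{j_k}\|\le\eps/(8K)$ for all $k$. By \eqref{e.track}, the average over $a$ of its failure probability is at most $CK^2J^{-1/4}/\eps=O(J^{-3/100}\log^2J)$.

Finally, $F$ is a function of $w_{\le a}$ and $s^*$. By \eqref{e.chain},
$$I(\cF_K;F)\le H(s^*)+\sum_{k<2^{J'}}e_k\le C+\sum_{j<J^2}b_j .$$
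Since $\beta(2^J,2^{J'})=\Av_a\EE\|M_K-M_0\|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:memory}]
Let $J_m=2^{2^m}$, so that $J_{m+1}=J_m^2$. Exchanging the order of summation,
$$\sum_m\frac1{\log J_m}\Big(1+\sum_{j<J_m^2}b_j\Big)\le C+C\sum_{j\ge2}\frac{b_j}{\log j}<\infty.$$
Put $n=2^{J_m}$, and let $n_*=2^{j_*}$ be the largest power of two not exceeding $N/\log^2N$. By Lemma~\ref{Lem:epoch} and \eqref{e.triangle}, $\beta(n,n_*)<\eps/4$ for all large $N$, provided that $m$ is large.

Write $t=a+n$, and enlarge the window $(a,a+n_*]$ twice. By Lemma~\ref{Lem:scale}(iii), passing to $(a-n_*,a+n_*]$ changes $\pp_t$ on average by at most $C\theta^{n/2}+o(1)$ as $N\to\infty$. By item (ii), passing on to $(a-n_*,t+LN]$ changes it by $O\big((b_{j_*}\log\log N)^{1/2}\big)=o(1)$.

The window in the proposition lies between $(t-n,t]$ and this last one, so Jensen's inequality gives the same bound for it. Averaging over $t$ instead of $a$ costs $O(n/N)$.
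\end{proof}

\section{Proof of Theorem~\ref{Thm:process}: the Bernoulli property}

We realize the special flow on $\{(w,y):0<y\le R(w)\}$, where $y$ is the time left in the current letter $w_0$. Thus $y$ decreases at unit speed, and $(w,0)$ is identified with $(\sigma w,R(\sigma w))$. The invariant measure is $\hat P=P\otimes dy/\bar R$, where $\bar R=\EE R$.

Let $\cF^-=\sigma(w_{\le0},y)$ and $\cF^-_v=(\phi^v)^{-1}\cF^-$. These $\sigma$-algebras increase with $v$ and generate the full $\sigma$-algebra. Their intersection $\cT$ is invariant under the flow.

We use the following results of Ornstein theory \cite{Orn74}. Factors, roots and increasing limits of Bernoulli automorphisms are Bernoulli. Every Bernoulli automorphism of finite entropy embeds in a Bernoulli flow, and all nonzero time maps of such a flow are Bernoulli. A finite-valued stationary process is Bernoulli if it is \emph{very weak Bernoulli}. This means that for each $\eps>0$ there is $n$ such that the conditional law of the next $n$ symbols given the past is on average within $\eps$ of the unconditional law, in the transportation distance $\bar d$ of the normalized Hamming metric.

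\subsection{Loss of memory in flow time}

Let $x=(w,y)\sim\hat P$, the noise $U$, and a uniform time $s\in[\frac54\bar RN,\frac74\bar RN]$ be independent. Put $(w',y')=\phi^{s-U}x$; this point has law $\hat P$. Put $V=(-\sqrt N,LN]$, and let $\kappa(\,\cdot\mid w_{(-n,0]})$ be the law of $w_V$ given $w_{(-n,0]}$ under $P$.

\begin{Lemma}\label{Lem:flowtime}
For every $\eps>0$ there are arbitrarily large $n$ such that, for every $L\ge1$ and all large $N$,
$$\EE\big\|\Law\big(w'_V\mid w_{\le0},y,s,w'_{(-n,0]},y'\big)-\kappa\big(\,\cdot\mid w'_{(-n,0]}\big)\big\|<\eps .$$
\end{Lemma}

\begin{proof}
Let $t$ be the index with $w'=\sigma^tw$, so that $s=y+S_t+U-y'$. By convexity it suffices to prove the bound when we condition on the finer data $(t,y,y',Z_t,w_{(t-n,t]})$. The left side is then a seminorm of the joint law, and discarding a set of mass $\eps'$ changes it by at most $2\eps'$.

Take as reference measure the law of $(w,U)$ times $dy\,dy'$ times counting measure in $t$. The joint law has density
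$$\frac{2}{\bar R^2N}\;1\big[0<y\le R(w)\big]\;1\big[0<y'\le R(\sigma^tw)\big]\;1\big[\tfrac54\bar RN\le y+S_t+U-y'\le\tfrac74\bar RN\big].$$
Let $R_n(w)$ be the infimum of $R$ over the sequences with the same block $w_{(-n,0]}$. Discard the sets where $\max(y,y')>Y$, where $y'>R_n(\sigma^tw)$, and where $t\notin[N,2N)$. The first has small mass for large $Y$, uniformly in $n$ and $N$. The second has mass $O(\theta^n)$. The mass of the third tends to $0$ as $N\to\infty$, by the ergodic theorem.

What remains has a density that is bounded by $C/N$ and depends only on the finer data. So it contributes at most
$$CY^2\Av_t\EE\big\|\Law\big(w_{t+V}\mid Z_t,w_{(t-n,t]}\big)-\kappa(\,\cdot\mid w_{(t-n,t]})\big\| .$$
Each term of this average equals the corresponding term in Proposition~\ref{Pro:memory}. Indeed, both are the distance from the law of $(Z_t,w_{t+V})$ to the law which makes these two variables conditionally independent given $w_{(t-n,t]}$. Choose $Y$ first, then $n$, then $N$.
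\end{proof}

\subsection{The tail is a rotation}

\begin{Lemma}\label{Lem:tail}
The factor flow defined by $\cT$ is trivial or consists of one periodic orbit.
\end{Lemma}

\begin{proof}
Otherwise this ergodic flow is aperiodic. The Rokhlin lemma for flows \cite{Lin75} then gives sets $B_i\in\cT$ of measure $1/2$ with $\hat P(B_i\triangle\phi^vB_i)\to0$ for every $v$. By ergodicity, $1_{B_i}\to1/2$ weakly.

Take $\delta=L=1$ and $\eps=1/100$, and let $n$ be given by Lemma~\ref{Lem:flowtime}. For large $i$, the set $B=B_i$ has three properties.
\begin{itemize}
\item The events $\{\phi^sx\in B\}$ and $\{\phi^{s-U}x\in B\}$ differ by probability less than $\eps$.
\item $B$ differs by measure less than $\eps$ from a set $\{w\in B'\}$, where $B'$ depends on finitely many coordinates. This is because $B$ is almost constant along the vertical segments.
\item $\EE|\hat P(B\mid w_{(-n,0]})-1/2|<\eps$.
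\end{itemize}
Take $N$ large. By the last two properties and Lemma~\ref{Lem:flowtime}, $\kappa(B'\mid w'_{(-n,0]})$ is within $3\eps$ of $1/2$ in mean. The event $\{\phi^sx\in B\}$ is determined by $(w_{\le0},y,s)$, because $B\in\cT$. So by Lemma~\ref{Lem:flowtime} its intersection with $\{w'\in B'\}$ has probability at most $1/4+4\eps$. By the first two properties this probability is at least $1/2-2\eps$, a contradiction.
\end{proof}

\subsection{Very weak Bernoulli partitions}

\begin{proof}[Proof of Theorem~\ref{Thm:process}]
Let $p$ be the period in Lemma~\ref{Lem:tail}, or $p=1$ if $\cT$ is trivial. The conditional measures $\hat P_\vartheta$ over $\cT$ are $\phi^p$-invariant. Let $\mathcal P$ be a finite partition that depends only on $w_{(-q,0]}$ and $\lceil2^qy\rceil$, for some $q$. An increasing sequence of such partitions generates $\cF^-$, and hence generates everything under $\phi^p$. So it suffices to show that $\mathcal P$ is very weak Bernoulli for $(\phi^p,\hat P_\vartheta)$, for almost every $\vartheta$.

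Choose $\delta$ and $\eps$ small and $L$ large. Take $n\ge q$ from Lemma~\ref{Lem:flowtime}, so large that $\sum_{k\ge n}C\theta^k\le\delta$, with $C$ as in \eqref{e.roof}. Let $\xi(w,y)=(w_{(-n,0]},\lceil y/\delta\rceil)$. By stationarity and the reverse martingale theorem,
$$\EE\big\|\Law(\xi\circ\phi^v\mid\cF^-)-\Law(\xi\circ\phi^v\mid\cT)\big\|=\EE\big\|\Law(\xi\mid\cF^-_{-v})-\Law(\xi\mid\cT)\big\|\longrightarrow0$$
as $v\to\infty$. Combine this with Lemma~\ref{Lem:flowtime}. For large $N$ we can fix a value of $s$ such that the conditional law of $(\xi(w',y'),w'_{(0,LN]})$ given $\cF^-$ is, on average, within $2\eps$ of a $\cT$-measurable law.

Sample two pasts $(w_{\le0},y)$ independently given $\cT$. Their continuations $(x,U)$ and $(\tilde x,\tilde U)$ can be coupled so that these data coincide with probability at least $1-2\eps$. Also $|U|,|\tilde U|\le\sqrt\delta$ with probability at least $1-2\sqrt\delta$. On these two events, both orbits traverse the same letters throughout the time interval $[2s,LN\inf R]$. By \eqref{e.roof}, their crossing times differ by at most $4\sqrt\delta$. So in that interval their $\mathcal P$-names agree, except when the height of the first orbit is within $4\sqrt\delta$ of $2^{-q}\ZZ$ or of the roof. This exceptional set has $\hat P$-measure tending to $0$ with $\delta$. The omitted interval $[0,2s]$ is a fraction $O(1/L)$ of the total time.

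Let $\Delta_l(\vartheta)$ be the expected $\bar d$-distance between the conditional laws of the next $l$ symbols of the $(\phi^p,\mathcal P)$-name, given two independent pasts under $\hat P_\vartheta$. We have shown that $\inf_l\int\Delta_l(\vartheta)\,d\vartheta=0$. Hence $\inf_l\Delta_l(\vartheta)=0$ almost everywhere. Since $\cF^-$ contains the past of the $\mathcal P$-process and $\bar d$ is convex, $\mathcal P$ is very weak Bernoulli. Thus almost every $(\phi^p,\hat P_\vartheta)$ is Bernoulli. In particular these measures are the ergodic components of $\phi^p$.
\end{proof}

\section{Proofs of Theorem~\ref{Thm:A} and Corollary~\ref{Cor:C}}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Take the process of Theorem~\ref{Thm:markov}. Put $b(k)=Ck\,\omega(e^{-ck})$ for large $k$, and let $b$ be a large constant for small $k$. This function is nonincreasing because $\omega$ is a gauge. The substitution $s=\exp(-c2^j)$ shows that \eqref{e.test} is equivalent to $\sum b(2^j)/\log j<\infty$. So Theorem~\ref{Thm:process} applies. The ergodic components of $(T^p,\mu)$ are factors of those of $\phi^p$, and hence are Bernoulli or trivial.

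We conclude in the usual way; compare \cite{LLS16}. If $T^p$ is ergodic, then $\mu$ is Bernoulli. Otherwise the space of its ergodic components is a circle, rotated with a period $p'$ such that $p/p'$ is an integer. The flow is then the suspension, with constant roof $p'$, of a root $S$ of a Bernoulli automorphism. So $S$ is the time-$p'$ map of a (possibly trivial) Bernoulli flow $\psi^t$. The map $(x,t)\mapsto(\psi^tx,\,t\bmod p')$ is an isomorphism from the suspension to the product of $\psi^t$ and a rotation flow. Weak mixing excludes this second case.
\end{proof}

\begin{Remark}
The proof tests Definition~\ref{Def:max} only on the measures $\nu(m_k)$, and $m_k$ lies in the same irreducible component of $\Sigma$ as $m$. By the irreducible coding of homoclinic classes in \cite{BCLLY}, it is enough to test measures homoclinically related to $\mu$.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{Cor:C}]
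Put $L_k(A,\nu)=\sum_{i\le k}\lambda_i(A,\nu)=\lambda_1(\wedge^kA,\nu)$ and $L_0=0$. Let $\mathcal A$ consist of all the exterior powers of $A$ and of $DT$ that are $\mu$-proximal, and write $D=D(\nu,\mu)$. Let $\omega$ be the modulus of $\varphi$. An optimal coupling and Markov's inequality give
$$\Big|\int\varphi\,d\nu-\int\varphi\,d\mu\Big|\le\omega(\sqrt D)+C\sqrt D .$$

Let $u$ be the number of positive exponents of $\mu$. The zero exponent is simple, so $L_u(DT,\cdot)$ and $L_{u+1}(DT,\cdot)$ change by at most $D$ from $\mu$ to $\nu$. Hence $|\lambda_{u+1}(DT,\nu)|\le2D$, and
$$0\le\sum_i\lambda_i^+(DT,\nu)-L_u(DT,\nu)\le\dim M\cdot|\lambda_{u+1}(DT,\nu)|\le CD.$$
So the term with coefficient $t$ changes by $O(D)$.

Finally, $\sum t_i\lambda_i=\sum_k(t_k-t_{k+1})L_k$, where $t_{d+1}=0$. If $\wedge^kA$ is $\mu$-proximal, then $L_k$ changes by at most $D$. Otherwise $t_k-t_{k+1}\ge0$, and $k$ lies between two consecutive elements $k'<k''$ of the set formed by $0$ and the proximal indices. On $[k',k'']$ the function $k\mapsto L_k(A,\mu)$ is affine and $k\mapsto L_k(A,\nu)$ is concave. So $L_k(A,\nu)\ge L_k(A,\mu)-D$.

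Maximality now gives $h(\nu)\le h(\mu)+C\omega(\sqrt D)$. The function $s\mapsto\omega(\sqrt s)$ is a gauge satisfying \eqref{e.test}, so Theorem~\ref{Thm:A} applies.
\end{proof}

\section{Proof of Theorem~\ref{Thm:B}: sharpness}

\begin{Proposition}\label{Pro:example}
Let $b:\mathbb N\to(0,1/e]$ be nonincreasing, with $\sum_{j\ge2}b(2^j)/\log j=\infty$. There is a stationary ergodic process $Q$ on $200$ letters with the following properties.
\begin{enumerate}
\item[(a)] $e_n(Q)\le b(n)/n$ for all large $n$.
\item[(b)] For infinitely many $n$ there are two sets of words of length $n$, each of measure at least $1/3$, such that a word of the first set and a word of the second never have a common subsequence of length at least $n/4$.
\end{enumerate}
\end{Proposition}

\subsection{The construction}

Put $q(k)=b(k)/\log(1/b(k))$, a nonincreasing function. For the indices $j$ with $b(2^j)\ge j^{-2}$ we have $q(2^j)\ge b(2^j)/(2\log j)$, and the other indices contribute a convergent part of the series in the proposition. So $\sum_jq(2^j)=\infty$. By monotonicity the same holds along every arithmetic progression of $j$.

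We define finite ordered sets $A_0,A_1,\dots$ of \emph{types}. Each type $i$ has a positive integer weight $v_i$, and each $a\in A_m$ with $m\ge1$ also has a scale $s_a$. Start with $|A_0|=200$ and all weights equal to $1$.

Given the levels up to $m$, choose an integer $D\ge2$ large, $c>0$ small, and $s_{\min}$ large. The finitely many requirements on them appear below, and depend only on the levels up to $m$. Let the scales $s_a$, $a\in A_{m+1}$, be consecutive powers of $2^D$ above $s_{\min}$, so many that $\sum_ac\,q(s_a^2)>1$. Choose positive rationals $q_a\le c\,q(s_a^2)$ with sum $1$, and integer weights $v_a$ proportional to $q_a/s_a$. Put $q_i=1/200$ on $A_0$. We take $c$ so small that $q_i\le6^{-m}/200$ on $A_m$ for every $m$.

Consider the random substitution
$$a\in A_{m+1}\ \longmapsto\ \prod_{i\in A_m}i^{N_i},\qquad N_i\text{ independent and uniform on }\{s_av_i,\dots,3s_av_i\}.$$
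An \emph{$m$-block of type $a\in A_m$} is a word over $A_0$ obtained from $a$ by $m$ rounds of independent substitutions. A \emph{run} of $m$-blocks is the expansion of one factor $i^{N_i}$. The mean length $\ell_a$ of an $m$-block of type $a$ satisfies $\ell_a=2s_a\sum_{i\in A_{m-1}}v_i\ell_i$. So $q_a$ is proportional to $v_a\ell_a$. The actual length lies between $2^{-m}\ell_a$ and $(3/2)^m\ell_a$. The substitution can be undone: its words end where the last type is followed by the first, and any one $N_i$ determines $a$.

Give an $m$-block of type $a$ with a marked position the probability proportional to $v_a$ times the probability of that block. Since $\EE N_i$ is proportional to $v_i$, the $m$-block containing the mark in a marked $(m+1)$-block has this same law. Kolmogorov's theorem gives nested blocks around the origin. The mark is uniform in each, so they exhaust $\ZZ$ and define a stationary process $Q$. The $m$-block containing the origin has type $i$ with probability $q_i$.

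Take $s_{\min}$ so large that the law of large numbers applies inside the runs. Then the frequency of any fixed word in the $(m+1)$-block containing the origin converges in probability to a constant. So $Q$ is ergodic. Let $Y^m$ be the stationary process of the types of successive $m$-blocks. Thus $Y^0=Q$, and $Y^m$ arises from $Y^{m+1}$ by independent substitutions.

\subsection{Proof of Proposition~\ref{Pro:example}}

\begin{proof}[Proof of (b)]
We use Feldman's induction.
\begin{Claim}
There are $\gamma_m\le1/10$ and $K_m$ with the following property. Let $u$ and $u'$ be subwords of concatenations of $m$-blocks, of type $a$ for $u$ and of type $a'\ne a$ for $u'$. Then their common subsequences have length at most $\gamma_m(|u|+|u'|)+K_m$.
\end{Claim}
For $m=0$ take $\gamma_0=K_0=0$. Let $a,a'\in A_{m+1}$ with $s_a<s_{a'}$. The words $u$ and $u'$ meet at most $|u|/s_a+2$ and $|u'|/s_{a'}+2$ runs of $m$-blocks. A common subsequence splits into disjoint pieces, each matching part of one run of $u$ with part of one run of $u'$. The number of pieces is at most the total number of runs. By induction, the pieces with different types contribute at most
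$$\gamma_m(|u|+|u'|)+K_m\big((|u|+|u'|)/s_a+4\big).$$

Now consider pieces with equal types. The runs of $u'$ are matched into disjoint segments of $u$. In such a segment $u_1$, the runs of a given type $i$ occupy at most $3^{m+1}q_i|u_1|+2C_ms_a$ letters. Here $C_ms_a$ bounds the length of an $(m+1)$-block of type $a$, and $C_m$ depends only on the levels up to $m$. Summing over the runs of $u'$, we may take
$$\gamma_{m+1}=\gamma_m+K_m/s_{\min}+3^{m+1}\max_{i\in A_m}q_i+2C_m2^{-D}$$
and a finite $K_{m+1}$. The third terms sum to at most $3/100$. Large $D$ and $s_{\min}$ therefore keep $\gamma_m\le1/10$, which proves the claim.

Split $A_m$ into two parts, each of $q$-mass at least $2/5$. Take $n>20K_m+m$, and let the scales of $A_{m+1}$ exceed $100n$. For each part, take the words of length $n$ that can occur inside a single run of $m$-blocks of a type in that part. Each of the two sets has measure at least $2/5-1/100>1/3$. Common subsequences have length at most $n/5+K_m<n/4$.
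\end{proof}

\begin{proof}[Proof of (a)]
For a stationary process, $H(Y_0\mid Y_{[-k,0)})$ is the least mean logarithmic loss of a predictor with memory $k$. Parse $Y^m$ into substitution words, shifted by one letter so that the end of a word is visible when it occurs. A rule for predicting the next word then gives a letter-by-letter predictor with the same total loss. The entropy of $Y^m$ per word is
\begin{equation}\label{e.perword}
h(Y^{m+1})+\EE\sum_{i\in A_m}\log(2s_av_i+1).
\end{equation}
Predict the next type optimally from the last $k$ types, and predict the $N_i$ by their true law. The loss per word exceeds \eqref{e.perword} by $e_k(Y^{m+1})$. Iterating this over the levels,
\begin{equation}\label{e.down}
e_{C_mk}(Y^0)\le e_k(Y^m)\qquad(k\ge1),
\end{equation}
where $C_m$ again denotes a constant depending only on the levels up to $m$.

We now build a better predictor for $Y^m$. Given $k$, call $a\in A_{m+1}$ \emph{long} if $s_a>k$, and merge all long types into one. Let $s_*$ be the least long scale, and put
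$$k'=\min(4k,s_*),\qquad z=c\,q(s_*^2)/s_*.$$
(If no type is long, take $k'=4k$ and omit the terms involving $z$.) A word has long type exactly when $N_i\ge k'v_i$, for any one $i$. Predict the merged type from the previous merged type. For the other types, use the true law of the $N_i$. For the long type, predict each $N_i-k'v_i$ as a geometric variable with parameter $z$; this has loss at most $\log(1/z)+2zN_i$. The predictor needs only the lengths of the current and previous runs, truncated at $k'v_i$. So it has memory at most $C_mk$.

Let $\delta_m$ be the largest loss, over all $k$, in predicting the merged type. It tends to $0$ as the scales of $A_{m+2}$ tend to infinity, because the type then rarely changes. Per letter of $Y^m$, the runs belonging to long words have frequency at most $\sum_{a\text{ long}}q_a/(2s_a)\le z$. Comparing with \eqref{e.perword}, and using the definition of $q$, we get
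$$e_{C_mk}(Y^m)\le\delta_m+z\log\frac1{zs_*}+2z\le\delta_m+c\Big(4+\log\frac1c\Big)\frac{b(s_*^2)}{s_*}.$$
By \eqref{e.down}, the same bound holds for $e_{C_m'k}(Y^0)$, where $C'_m$ depends only on the levels up to $m$. We may take $C_m'$ increasing to infinity.

For $n\ge C'_m$ put $k=\lfloor n/C_m'\rfloor$. Then $s_*>n/C'_m$, and $s_*^2>n$ provided that $s_{\min}\ge C'_m$. So for small $c$,
$$e_n(Y^0)\le\delta_m+\frac{b(n)}{2n}\qquad\text{for all }n\ge C_m'.$$
Choose the scales of $A_{m+2}$ so large that $\delta_m\le b(C'_{m+1})/(2C'_{m+1})$. This gives (a) for $C'_m\le n\le C'_{m+1}$, for every $m$.
\end{proof}

\subsection{The flow}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Apply Proposition~\ref{Pro:example} with $b(k)=\min\{1/e,\,k^2\omega(e^{-k^2})\}$ for large $k$. The series diverges because \eqref{e.test} fails.

Take a $C^\infty$ Axiom A diffeomorphism of the sphere whose nonwandering set consists of finitely many periodic points and a horseshoe conjugate to the full shift on $A_0\times\{1,2,\sqrt2\}$. Suspend it with a smooth roof $r$, with values in $[1,2]$, which on the horseshoe equals the second component of the current symbol. Let $m$ be the product of $Q$ with the uniform Bernoulli measure on the second component, and let $\mu$ be the corresponding measure of the flow. It is ergodic and hyperbolic, and has positive entropy.

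\emph{The measure $\mu$ is weakly mixing.} An eigenfrequency $\alpha$ gives a function $g$ on the shift with $|g|=1$ and $g\circ\sigma=e^{i\alpha r}g$. Hence
$$g(\sigma^nx)\,\overline{g(\sigma^{-n}x)}=\exp\Big(i\alpha\sum_{-n\le j<n}r(\sigma^jx)\Big).$$
Permute the values of the second component of $x_0$. This preserves $m$. Approximating $g$ by cylinder functions, we see that it changes the left side by $o(1)$ in $L^1$. It follows that $e^{i\alpha}=e^{2i\alpha}=e^{i\sqrt2\alpha}$, so $\alpha=0$.

\emph{The measure $\mu$ is not Bernoulli.} Partition the suspended horseshoe according to the current letter of $A_0$. Suppose that the time-one map were Bernoulli. By the almost blowing-up property \cite{MaS94}, for large $n$ any two sets of $n$-names of measure at least $1/3$ would contain names that agree in at least $n/2$ places. At least $n/4$ of these places have the same parity. Since $1\le r\le2$, they give a common subsequence of the next $n$ letters of the two points. The roof is independent of the first component, so the next $n$ letters have law $Q$ under $\mu$. This contradicts Proposition~\ref{Pro:example}(b).

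\emph{The measure $\mu$ is $\omega$-maximal, with $\mathcal A=\emptyset$.} Let $\nu$ be ergodic with $s=W_1(\nu,\mu)$ small. Then $\nu$ is the suspension of a measure $m'$ on the horseshoe. Distinct cylinders of length $k$ are at distance at least $C^{-k}$. Testing against Lipschitz functions, we get $|m'(r)-m(r)|\le Cs$. We also find that, for $k=\lfloor c|\log s|\rfloor$ with a fixed small $c>0$, the $(k+1)$-marginals of $m'$ and $m$ are within $\sqrt s$ in total variation. Therefore
$$h(\nu)\le\frac{H_{m'}(x_0\mid x_{[-k,0)})}{m'(r)}\le h(\mu)+e_k(Q)+O(s^{1/4}).$$
Since $k^2\ge|\log s|$, we have $e_k(Q)\le b(k)/k\le|\log s|\,\omega(s)/k\le C\omega(s)$. Also $s^{1/4}\le\omega(s)$ for small $s$. This completes the proof.
\end{proof}

\end{document}
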